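\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,microtype,bm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hull}{hull}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\da}{{\downarrow}}
\newcommand{\rst}{{\restriction}}
\newcommand{\iso}{\cong}
\newcommand{\shuf}{\bm{\sigma}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\leqT}{\leq_{\mathrm{T}}}

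\title{On the order-types of cohesive powers of $\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the linear orders that are cohesive powers of computable copies of $\omega$. If the cohesive set may be arbitrary, they are the orders $\omega+\sum_{q\in\Qb}B_q$ with each $B_q$ countable and non-empty, and one computable copy of $\omega$ produces all of them. Over any fixed co-c.e.\ cohesive set, they are the orders of this form in which $(B_q)_{q\in\Qb}$ is a uniformly $\Sigma_3$ family of integer intervals containing $0$. For $X\subseteq\Nb\setminus\{0\}$ and any $\Delta_2$ cohesive set, the order-type $\omega+\shuf(X\cup\{\omega+\zeta\eta+\omega^*\})$ occurs if and only if $X$ is $\Sigma_4$. This was previously known to occur for Boolean combinations of $\Sigma_2$ sets. We also determine exactly which cohesive sets admit such shuffles, and we give a computable copy of $\omega$ none of whose cohesive powers has a computable presentation. These results answer two questions of Gonzalez and Shafer.
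\end{abstract}

\maketitle

\section{Introduction}

Skolem~\cite{Skolem} obtained a non-standard model of arithmetic by identifying definable functions that agree almost everywhere on a suitable set. Computable versions of his construction were studied by Feferman, Scott, and Tennenbaum~\cite{FST}, Lerman~\cite{Lerman}, Hirschfeld and Wheeler~\cite{HW}, and Shavrukov~\cite{Shavrukov}, among others. Dimitrov~\cite{Dimitrov} extended the idea to an arbitrary computable structure $\mc A$. The resulting \emph{cohesive power} $\prod_C\mc A$ consists of partial computable functions, taken modulo almost everywhere agreement on a cohesive set $C$.

A cohesive power depends on the presentation of the structure, even for the linear order $\omega$. The usual presentation always gives $\omega+\zeta\eta$, where $\zeta$ and $\eta$ are the order-types of $\Zb$ and $\Qb$. Dimitrov, Harizanov, Morozov, Shafer, Soskova, and Vatev~\cite[Theorem~6.10]{DHMSSV} showed that other presentations give much more. If $C$ is co-c.e.\ and $X\subseteq\Nb\setminus\{0\}$ is a Boolean combination of $\Sigma_2$ sets, then some computable copy of $\omega$ has cohesive power $\omega+\shuf(X\cup\{\omega+\zeta\eta+\omega^*\})$ over $C$. If $X$ is finite and non-empty, then some copy has cohesive power $\omega+\shuf(X)$. Here $\shuf$ is the shuffle, and numbers stand for finite order-types. Shafer~\cite[Theorem~4.5]{Shafer} proved, for the same sets $X$, that one copy works for all $\Delta_2$ cohesive sets. Gonzalez and Shafer~\cite{GS} record this as the most general known result. They ask whether it extends to $\Pi_3$ sets $X$, and whether some computable copy of $\omega$ has cohesive powers without computable presentations, either over some cohesive set or over all of them.

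We prove the following. The \emph{unsettled} cohesive sets are introduced in Definition~\ref{def-settled}. They include every cohesive set that is not strictly above $0'$ in the Turing degrees, and so every $\Delta_2$ cohesive set.
\begin{itemize}
\item If $X\subseteq\Nb\setminus\{0\}$ is $\Sigma_4$, then one computable copy of $\omega$ has cohesive power $\omega+\shuf(X\cup\{\omega+\zeta\eta+\omega^*\})$ over every unsettled cohesive set. If $X$ is $0''$-limitwise monotonic, for instance non-empty and $\Sigma_3$, then the same holds for $\omega+\shuf(X)$ (Theorem~\ref{thm-shuffle}). Over each $\Delta_2$ cohesive set, both conditions on $X$ are necessary (Corollary~\ref{cor-exact}). Over a settled cohesive set, none of these order-types occurs (Corollary~\ref{cor-dichotomy}).

\medskip

\item There is a computable copy of $\omega$ such that $0'''\leqT\mc P''$ for every presentation $\mc P$ of any of its cohesive powers (Corollary~\ref{cor-tennenbaum}).

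\medskip

\item Over any fixed co-c.e.\ cohesive set, the cohesive powers of computable copies of $\omega$ are exactly the orders $\omega+\sum_{q\in\Qb}B_q$, where the $B_q$ are intervals of $\Zb$ containing $0$ and the relation $j\in B_q$ is $\Sigma_3$. No other order-types occur over $\Delta_2$ cohesive sets (Theorem~\ref{thm-coce}).

\medskip

\item Over arbitrary cohesive sets, the cohesive powers of computable copies of $\omega$ are exactly the orders $\omega+\sum_{q\in\Qb}B_q$, where the $B_q$ are any non-empty countable linear orders. All of them are cohesive powers of a single computable copy of $\omega$ (Theorem~\ref{thm-universal}).
\end{itemize}
The first two items answer Questions~(1) and~(2) of~\cite{GS} affirmatively. The second also strengthens a theorem of~\cite{GS}, which provides a computable linear order, not required to have type $\omega$, for which every such $\mc P''$ has PA degree relative to $0''$. We do not give a complete list of the order-types over each individual cohesive set that is not co-c.e. Example~\ref{ex-delta2} shows that this list varies even among $\Delta_2$ cohesive sets.

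Our method is to run a stage-by-stage construction inside the cohesive power of arithmetic, where it continues through non-standard stages. Several ingredients come from earlier work.
\begin{itemize}
\item Replacing densely colored points by small linear orders is the strategy of~\cite{DHMSSV}. Enlarging a finite order as computations halt appears in~\cite[Proposition~4.10]{DHMSSV}, and Mooney-Foley~\cite{MF} obtains $\eta$ as a cohesive product of finite orders.

\medskip

\item Building blocks as lower limits of finite approximations is a standard technique for computable linear orders~\cite{AJK,Kach,ZF}. Our condition for $\omega+\shuf(X)$ is Kach's condition~\cite{Kach} for $\shuf(X)$ to have a computable copy, raised by one jump.

\medskip

\item Definability of the standard cut in effective ultrapowers goes back to~\cite{HW}. Proposition~\ref{prop-degree} is closely related to the $\Pi_1$ sets without $\Delta_2$ cohesive subsets discussed in~\cite{Shafer}. The extendible strings of Lemma~\ref{lem-strings} are modeled on Woodin's universal algorithm~\cite{Woodin,Hamkins}.
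\end{itemize}

Section~\ref{sec-prelim} sets up the arithmetic and proves the basic restrictions on cohesive powers of $\omega$. Section~\ref{sec-construction} gives the construction used in all later sections. Section~\ref{sec-shuffle} treats shuffles and computable presentability. Sections~\ref{sec-coce} and~\ref{sec-universal} prove the two classification theorems.

\section{Cohesive powers of arithmetic and of copies of \texorpdfstring{$\omega$}{omega}}\label{sec-prelim}

Let $(\varphi_e)_{e\in\Nb}$ list the partial computable functions, let $W_e=\dom\varphi_e$, and let $\varphi_{e,s}$ and $W_{e,s}$ be the stage $s$ approximations. By convention, $\varphi_{e,s}(n)\da=v$ implies $e,n,v<s$. The pairing function $\la\cdot,\cdot\ra$ is increasing in both arguments and has first projection $\pi_0$. Put $K=\{\la e,n\ra:n\in W_e\}$ and $K_s=\{\la e,n\ra:n\in W_{e,s}\}$. A computable enumeration $(V_s)$ of a c.e.\ set is an increasing computable sequence of finite sets with $V_0=\emptyset$. We write $V\rst a$ for $\{x\in V:x<a\}$. Integers, rationals, and finite objects are identified with their codes.

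The sum $\sum_{i\in I}B_i$ replaces each point $i$ of a linear order $I$ by the order $B_i$. Two points of a linear order are in the same \emph{block} if finitely many points lie between them, and the ordered set of blocks is the \emph{finite condensation}. For a non-empty countable set $Y$ of order-types, the \emph{shuffle} $\shuf(Y)$ is the order-type of any sum over $\eta$ in which all summands have types in $Y$ and each type in $Y$ occurs densely.

An infinite set $C\subseteq\Nb$ is \emph{cohesive} if each c.e.\ set contains either almost all or only finitely many of its elements. For a computable structure $\mc A$, the elements of $\prod_C\mc A$ are the classes $[\varphi]$ of partial computable functions into $\mc A$ that are defined almost everywhere on $C$. Equality and the relations hold when they hold at almost every $n\in C$, and functions are applied pointwise.

\subsection*{Arithmetic in a cohesive power}

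Given a cohesive set $C$, let $\M=\M_C$ be the cohesive power of $\Nb$ equipped with all computable relations and all total computable functions. Any one formula mentions finitely many of these, so results about computable structures apply. Formula classes refer to this language. Let $\cc\in\M$ be the class of the identity function. We identify $\Nb$ with the classes of constant functions and call these elements \emph{standard}.

\begin{Lemma}\label{lem-transfer}\
\begin{enumerate}[(1)]
\item A $\Sigma_1$ or $\Pi_1$ formula holds of $[\psi_0],\dots,[\psi_k]$ in $\M$ if and only if it holds of $\psi_0(n),\dots,\psi_k(n)$ in $\Nb$ for almost every $n\in C$.
\item Every true $\Pi_2$ sentence holds in $\M$.
\item Every element of $\M$ is $\varphi_e(\cc)$ for some standard $e$.
\item The order-type of $\M$ is $\omega+\zeta\eta$, with $\Nb$ as the initial $\omega$. An element $[\psi]$ is non-standard if and only if $\lim_{n\in C}\psi(n)=\infty$.
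\end{enumerate}
\end{Lemma}

\begin{proof}
Items (1) and (2) are instances of~\cite[Theorem~2.7]{DHMSSV}. Item (1) gives $[\varphi_e]=\varphi_e(\cc)$, which proves (3). Item (4) is~\cite[Lemmas~4.1 and~4.2 and Theorem~4.5]{DHMSSV}.
\end{proof}

We call (1) and (2) \emph{transfer}, and we use the following consequences freely. Bounded searches and induction for computable properties work in $\M$. In particular, we have \emph{overspill}: a computable property with parameters that holds of every standard number holds of a non-standard number, namely the greatest $k\leq\cc$ satisfying it. A c.e.\ set $V$ defines a set $V^\M$, independently of the choice of $\Sigma_1$ definition, and $V^\M\cap\Nb=V$. The cohesive power of a computable linear order $\mc L$ is the order $\mc L^\M$ defined in $\M$ by the same formulas.

If $\mc L$ is an infinite c.e.\ suborder of a computable linear order, then pulling it back along a computable bijection with $\Nb$ gives a computable copy. By transfer, the cohesive power of that copy is isomorphic to $\mc L^\M$. It therefore suffices to construct c.e.\ suborders.

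When we work in $\M$, stages range over $\M$. \emph{Eventually} means at all sufficiently large $s\in\M$, and \emph{cofinally} means at arbitrarily large $s\in\M$. Note that $\M$ need not satisfy $\Sigma_1$ collection. Thus we combine only a standard finite number of eventual statements at a time.

\begin{Proposition}\label{prop-form}
Every cohesive power of a computable copy $\mc L$ of $\omega$ has the form $\omega+\sum_{q\in\Qb}B_q$, where the initial $\omega$ consists of the standard elements and each $B_q$ is non-empty and countable.
\end{Proposition}

\begin{proof}
Compute a cofinal sequence $x_0\prec x_1\prec\cdots$ in $\mc L$, and let $g(z)$ be the least $i$ with $z\preceq x_i$. Then $g$ is a non-decreasing surjection onto $\Nb$ with finite fibers. By transfer, it extends to a non-decreasing surjection $\mc L^\M\to\M$ with the same fibers over standard numbers. Take the $B_q$ to be the preimages of the $\zeta$-blocks of $\M$.
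\end{proof}

\subsection*{Settled and unsettled cohesive sets}

\begin{Definition}\label{def-settled}
A cohesive set $C$ is \emph{settled} if $K_s\rst a$ is eventually constant in $\M_C$ for some non-standard $a$. Otherwise it is \emph{unsettled}.
\end{Definition}

By transfer, $C$ is settled exactly when there are partial computable $\alpha$ and $\beta$, defined almost everywhere on $C$, such that
\begin{equation}\label{eq-settled}
\lim_{n\in C}\alpha(n)=\infty\quad\text{and}\quad K_{\beta(n)}\rst\alpha(n)=K\rst\alpha(n)\text{ for almost every }n\in C.
\end{equation}
Settled sets exist: take any cohesive subset of $\{\la a,t\ra: t\text{ is least with }K_t\rst a=K\rst a\}$.

\begin{Lemma}\label{lem-cut}\
\begin{enumerate}[(1)]
\item Suppose that $C$ is unsettled and $m\in\M$ is non-standard. Then $u\in\M$ is non-standard if and only if $(K_s\setminus K_m)\rst u\neq\emptyset$ for some $s\in\M$.
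\item Suppose that $C$ is settled and $(V_s)$ is a computable enumeration of a c.e.\ set $V$. Then $V_t\rst b=V^\M\rst b$ for some $t\in\M$ and some non-standard $b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), every standard element of $K^\M$ enters at a standard stage, and so belongs to $K_m$. If $u$ is non-standard, then $K_s\rst u$ changes after stage $m$ because $C$ is unsettled.

For (2), let $V=W_e$, and let $K_s\rst a$ be constant from stage $r$ on, with $a$ non-standard. Overspill gives a non-standard $b$ with $\la e,b\ra\leq a$. Then $W_{e,r}\rst b=V^\M\rst b$. By transfer, there is a $t$ with $W_{e,r}\subseteq V_t$.
\end{proof}

\begin{Proposition}\label{prop-degree}
If $C$ is settled, then $0'<_{\mathrm T}C$. In particular, every $\Delta_2$ cohesive set is unsettled.
\end{Proposition}

\begin{proof}
Take $\alpha$ and $\beta$ as in~\eqref{eq-settled}. After deleting finitely many elements of $C$, we may assume that the equation there holds for all $n\in C$. Clearly $K\leqT C$.

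Suppose that $C=\Phi^K$ for a Turing functional $\Phi$. Define a partial computable $h$ by recursion. On input $n$, compute the binary string $\kappa$ of length $\alpha(n)$ that describes $K_{\beta(n)}\rst\alpha(n)$. Let $n'$ be the greatest number below $n$ on which $\Phi^\kappa$ outputs $1$ within $n$ steps. Output $1-h(n')$, or output $0$ if there is no such $n'$.

For $n\in C$, the string $\kappa$ is an initial segment of $K$, so $n'\in C$ whenever it exists. By induction, $h$ is defined on $C$. Moreover, $n'$ exists for large $n\in C$ and tends to infinity with $n$. By cohesiveness, $h$ is constant on almost all of $C$. This contradicts $h(n)=1-h(n')$.
\end{proof}

\begin{Proposition}\label{prop-settled}
If $C$ is settled and $\mc L$ is a computable copy of $\omega$, then $\prod_C\mc L$ has an initial segment of type $\omega+\zeta\eta$.
\end{Proposition}

\begin{proof}
Let $V$ be the c.e.\ set of finite sequences that fail to list an initial segment of $\mc L$ in increasing order. Take $b$ and $t$ from Lemma~\ref{lem-cut}(2). For every standard $k$, some sequence of length $k$ has code below $b$ and outside $V_t$. By overspill, this holds for a non-standard $k$. The sequence obtained is outside $V^\M$. Hence it maps $\{i\in\M:i<k\}$ isomorphically onto an initial segment of $\mc L^\M$. The former order begins with $\omega+\zeta\eta$.
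\end{proof}

\section{A general construction of computable copies of \texorpdfstring{$\omega$}{omega}}\label{sec-construction}

\subsection*{Approximating \texorpdfstring{$\Sigma_3$}{Sigma-3} sets}

In $\Nb$, a computable condition that eventually holds expresses only a $\Sigma_2$ fact. In $\M$, a $\Pi_2$ fact can be verified at a single non-standard stage, and this gains a quantifier. Define
\[
A_{m,s}=K_s\oplus\{e:\varphi_{e,s}(m)\da\}.
\]
Call $m\in\M$ \emph{restless} if $m$ is non-standard and there is no non-standard $a$ for which $A_{m,s}\rst a$ is eventually constant.

\begin{Lemma}\label{lem-restless}
The element $\cc$ is always restless. If $C$ is unsettled, then every non-standard element is restless.
\end{Lemma}

\begin{proof}
Any $t\in\M$ is $\varphi_e(\cc)$ for a standard $e$. By our convention on outputs, this computation has not halted at stage $t$. So the standard number $2e+1$ enters $A_{\cc,s}$ after stage $t$. The second statement is immediate from Definition~\ref{def-settled}.
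\end{proof}

\begin{Lemma}\label{lem-sigma3}
For every $\Sigma_3$ set $R\subseteq\Nb$, there is a computable relation $\Rt(u,m,s)$ such that the following hold for every cohesive set $C$ and all $u,m\in\M$.
\begin{enumerate}[(1)]
\item If $u\in R$, then $\Rt(u,m,s)$ holds eventually.
\item If $m$ is restless and $\Rt(u,m,s)$ holds eventually, then $u$ is standard and $u\in R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $R=\{u:\exists b\,\forall i\,\exists j\,P(u,b,i,j)\}$ with $P$ computable. Let $b(u,m,s)$ be the least $b<s$ such that $(\forall i<m)(\exists j<s)P(u,b,i,j)$, or $s$ if there is none. Let $\Rt(u,m,s)$ say that $b(u,m,s)$ and $b(u,m,s+1)$ have a common value $b<s$ and that
\[
A_{m,s}\rst(u+b)=A_{m,s+1}\rst(u+b).
\]

Suppose that $u\in R$ with standard witness $b_0$. The sentence $\forall m\,\exists s\,(\forall i<m)(\exists j<s)P(u,b_0,i,j)$ is true and $\Pi_2$. So in $\M$ we eventually have $b(u,m,s)\leq b_0<s$. From then on, $b(u,m,s)$ is non-increasing with standard values, so it is eventually constant. Each of the finitely many numbers below $u+b_0$ enters $A_{m,s}$ at most once. This proves (1).

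Under the hypotheses of (2), $b(u,m,s)$ eventually has a constant value $b<s$, and $A_{m,s}\rst(u+b)$ is eventually constant. Since $m$ is restless, $u$ and $b$ are standard. Each standard $i$ is below $m$, so $\exists j\,P(u,b,i,j)$ holds in $\M$ and hence in $\Nb$. Thus $u\in R$.
\end{proof}

\subsection*{Sectors, clusters, and rules}

We build finite linear orders $\emptyset=H_0\subseteq H_1\subseteq\cdots$, always using the least unused numbers as new points. The order $H_s$ is a sum of non-empty \emph{sectors} numbered $0,\dots,s-1$ from left to right. A point $z$ stays in the same sector $\mu(z)$ forever.

Each sector of $H_s$ is partitioned into intervals called \emph{clusters}. A cluster has a distinguished point $x$, its \emph{center}, and a \emph{shape} $G_s(x)$. The shape is a finite subset of $\Qb$ containing $0$. There is an order isomorphism $j\mapsto p_s(x,j)$ from $G_s(x)$ onto the cluster, with $p_s(x,0)=x$.

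The construction depends on a \emph{rule}. This is an algorithm that takes the construction through stage $s$ and a center $x$ of $H_s$, and returns a finite set $G_{s+1}(x)\subseteq\Qb$ such that
\[
0\in G_{s+1}(x)\quad\text{and}\quad G_s(x)\cap G_{s+1}(x)\text{ is convex in }G_s(x).
\]
Stage $s+1$ has two steps.
\begin{enumerate}[(i)]
\item Treat each center $x$ of $H_s$ as follows. For $j\in G_s(x)\cap G_{s+1}(x)$, keep $p_{s+1}(x,j)=p_s(x,j)$. Every other point of the old cluster becomes the center of its own cluster, with shape $\{0\}$. The points kept form an interval, by convexity. Insert new points among and immediately around them to obtain a cluster of shape $G_{s+1}(x)$.
\item In each existing sector, insert a new cluster of shape $\{0\}$ between every two adjacent clusters and at both ends. Start sector $s$ with one cluster of shape $\{0\}$.
\end{enumerate}
Every point that becomes a center at stage $s+1$ receives the permanent \emph{color} $\pi_0(s)$. A center remains a center forever. The union $H=\bigcup_sH_s$ is a computable linear order.

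Finally, let $\mc L$ be the following c.e.\ suborder of $H$. A point $z$ of sector $m$ belongs to $\mc L$ if $z\in H_s$ for some $s$ such that
\[
s\leq 2m+1\qquad\text{or}\qquad A_{m,t}\rst m\neq A_{m,s}\rst m\text{ for some }t>s.
\]
Each sector contributes a finite non-empty set to $\mc L$, so $\mc L$ has type $\omega$. We call $\mc L$ the copy of $\omega$ \emph{given by the rule}.

Now fix a cohesive set and interpret the construction in $\M$. For non-standard $m$, let $\mc L_m$ be sector $m$ of $\mc L^\M$. Let $I_m$ be the set of points in sector $m$ of $H^\M$ that are centers at some stage. For $x\in I_m$, put
\[
G(x)=\{j\in\Qb^\M: j\in G_s(x)\text{ eventually}\}.
\]

\begin{Lemma}\label{lem-structure}
We have $\mc L^\M\iso\omega+\sum_{m\in\M\setminus\Nb}\mc L_m$. For each non-standard $m$, the order $I_m$ has type $\eta$, every color in $\M$ occurs densely in $I_m$, and one of the following holds.
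\begin{enumerate}[(a)]
\item $\mc L_m\iso\sum_{x\in I_m}G(x)$.
\item $\mc L_m\iso\{i\in\M:i<k\}$ for a non-standard $k$.
\end{enumerate}
If $m$ is restless, then \textup{(a)} holds.
\end{Lemma}

\begin{proof}
The standard sectors of $\mc L$ are finite, so they gain no points in $\M$. This gives the first assertion. By step (ii), every sector contains a center, and centers of every color occur between any two centers of a sector and on both sides of any center within its sector. These are $\Pi_2$ facts, so they transfer. This proves the assertions about the countable order $I_m$.

Suppose that $A_{m,s}\rst m$ is eventually constant. A bounded search finds the least stage $r$ from which it is constant. Then $\mc L_m$ is sector $m$ of $H_{\max\{2m+1,r-1\}}$. This is a coded finite order with at least $m$ points, so (b) holds.

Otherwise, and in particular if $m$ is restless, $\mc L_m$ is all of sector $m$ of $H^\M$. The following facts about the construction are $\Pi_1$, and hence hold in $\M$ for $s\leq t$.
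\begin{itemize}
\item If $j\in G_r(x)$ for all $r\in[s,t]$, then $p_t(x,j)=p_s(x,j)$.
\item If $z=p_s(x,j)$ and $z$ is not a center of $H_t$, then $j\in G_t(x)$ and $z=p_t(x,j)$.
\end{itemize}
By the first fact, $p_s(x,j)$ has an eventual value $p(x,j)$ whenever $j\in G(x)$. The map $p\colon\sum_{x\in I_m}G(x)\to\mc L_m$ is strictly increasing, as we see by comparing any two of its values at a sufficiently late stage. It is also onto. If $z\in\mc L_m$ ever becomes a center, then $z=p(z,0)$. If not, the second fact shows that $z$ keeps its original position in its original cluster forever. Thus (a) holds.
\end{proof}

\begin{Corollary}\label{cor-structure}
Let $C$ be unsettled, and let $I=\bigcup_{m\in\M\setminus\Nb}I_m$. Then $I$ has type $\eta$, every color occurs densely in $I$, and
\[
\prod\nolimits_C\mc L\;\iso\;\omega+\sum_{x\in I}G(x).
\]
\end{Corollary}

\begin{proof}
Combine Lemmas~\ref{lem-restless} and~\ref{lem-structure}.
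\end{proof}

For example, the rule $G_{s+1}(x)=\{0\}$ gives a copy of $\omega$ whose power over every unsettled cohesive set is $\omega+\eta$.

\section{Shuffling \texorpdfstring{$\Sigma_4$}{Sigma-4} sets into cohesive powers of \texorpdfstring{$\omega$}{omega}}\label{sec-shuffle}

A set is \emph{$0''$-limitwise monotonic} if it is the range of a total function $F\colon\Nb\to\Nb$ for which the relation $j<F(k)$ is $\Sigma_3$. Every non-empty $\Sigma_3$ set has this property, being the range of a $0''$-computable function.

We use the shapes
\[
S_k=\{1-2^{-i}:i<k\}\qquad\text{and}\qquad T_r=\{1-2^{-i}:i\leq r\}\cup\{1+2^{-i}:i\leq r\}.
\]
The sets $T_r$ increase with $r$, and $S_k$ is an initial segment of $T_{s+k}$. So for a fixed $k\geq1$, a rule may choose freely at each stage between $G_{s+1}(x)=S_k$ and $G_{s+1}(x)=T_{s+k}$. In $\M$, if it chooses $S_k$ cofinally, then $G(x)=S_k$. If it eventually always chooses $T_{s+k}$, then $G(x)=\bigcup_{r\in\M}T_r$. This order is $\M$ followed by its reverse, so it has type $\omega+\zeta\eta+\omega^*$.

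\begin{Theorem}\label{thm-shuffle}
Let $X\subseteq\Nb\setminus\{0\}$.
\begin{enumerate}[(1)]
\item If $X$ is $\Sigma_4$, then there is a computable copy $\mc L$ of $\omega$ with $\prod_C\mc L\iso\omega+\shuf(X\cup\{\omega+\zeta\eta+\omega^*\})$ for every unsettled cohesive set $C$.
\item If $X$ is $0''$-limitwise monotonic, then there is a computable copy $\mc L$ of $\omega$ with $\prod_C\mc L\iso\omega+\shuf(X)$ for every unsettled cohesive set $C$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (1), choose a $\Sigma_3$ set $R$ with $X=\{k:\exists a\,(\la k,a\ra\notin R)\}$. For a center $x$ in sector $m$ with color $u=\la k,a\ra$, use the rule
\[
G_{s+1}(x)=\begin{cases}
S_k&\text{if $k\geq1$, $\Rt(u,m,s)$ fails, and $(K_s\setminus K_m)\rst u=\emptyset$,}\\
T_{s+k}&\text{otherwise.}
\end{cases}
\]
Let $C$ be unsettled and $x\in I$. By Lemmas~\ref{lem-cut}(1), \ref{lem-restless}, and~\ref{lem-sigma3}, the first case occurs cofinally exactly when $u$ is standard, $k\geq1$, and $u\notin R$. Then $k\in X$ and $G(x)$ has $k$ elements. For every other color, including $\la0,0\ra$, the type of $G(x)$ is $\omega+\zeta\eta+\omega^*$. Each $k\in X$ arises from some color, and all colors are dense. Corollary~\ref{cor-structure} gives the result.

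For (2), let $X$ be the range of $F$, where $R=\{\la k,j\ra:j<F(k)\}$ is $\Sigma_3$, and let $k_0=\min X$. For a center $x$ in sector $m$ with color $k$, let $G_{s+1}(x)=\{0,\dots,r-1\}$, where $r\in[k_0,k_0+s]$ is greatest such that $\Rt(\la k,j\ra,m,s)$ holds whenever $k_0\leq j<r$. Let $C$ be unsettled and $x\in I$. By Lemma~\ref{lem-sigma3}, a number $j\geq k_0$ belongs to $G(x)$ if and only if $k$ is standard and $j<F(k)$. So $G(x)$ has $F(k)$ elements if $k$ is standard, and $k_0$ elements otherwise. Again Corollary~\ref{cor-structure} applies.
\end{proof}

\begin{Corollary}\label{cor-dichotomy}
Let $\tau$ be any one of the order-types in Theorem~\ref{thm-shuffle}, for example $\omega+\eta$. A cohesive set $C$ is unsettled if and only if some computable copy of $\omega$ has cohesive power of type $\tau$ over $C$.
\end{Corollary}

\begin{proof}
Every summand of the shuffle has a least element, and that element has no immediate predecessor. Such elements are coinitial in the shuffle. Hence $\tau$ has no initial segment of type $\omega+\zeta\eta$. Apply Proposition~\ref{prop-settled} and Theorem~\ref{thm-shuffle}.
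\end{proof}

Although settled sets rule out these shuffles, we can still control the finite blocks over all cohesive sets at once.

\begin{Theorem}\label{thm-blocks}
For every $\Pi_3$ set $X\subseteq\Nb\setminus\{0\}$, there is a computable copy $\mc L$ of $\omega$ such that, for every cohesive set $C$, the set of sizes of finite blocks of $\prod_C\mc L$ is $X$.
\end{Theorem}

\begin{proof}
Let $R=\Nb\setminus X$. For a center $x$ in sector $m$ with color $k$, let $G_{s+1}(x)=S_k$ if $k\geq1$ and $\Rt(k,m,s)$ fails. Otherwise let $G_{s+1}(x)=T_{s+k}$.

Fix a cohesive set $C$ and apply Lemma~\ref{lem-structure}. Points in the initial $\omega$, and points in sectors satisfying (b), lie in infinite blocks. Consider a sector $m$ satisfying (a). Since $I_m$ is dense without endpoints, a point of $G(x)$ has the same block in $\mc L^\M$ as in $G(x)$. The order $G(x)$ has no finite blocks unless it is $S_k$ for a standard $k$. In that case $\Rt(k,m,s)$ fails cofinally, so $k\in X$ by Lemma~\ref{lem-sigma3}(1).

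Conversely, let $k\in X$. The element $\cc$ is restless, so sector $\cc$ satisfies (a). It has a center $x$ of color $k$, and $G(x)=S_k$ by Lemma~\ref{lem-sigma3}(2). This is a block of size $k$.
\end{proof}

\begin{Corollary}\label{cor-tennenbaum}
There is a computable copy $\mc L$ of $\omega$ such that $0'''\leqT\mc P''$ for every cohesive set $C$ and every presentation $\mc P$ of $\prod_C\mc L$. In particular, no cohesive power of $\mc L$ has a computable presentation.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm-blocks} to $X=\{e+1:e\notin0'''\}$. A block of size $k$ consists of $k$ consecutive points, the first with no immediate predecessor and the last with no immediate successor. So $X$ is $\Sigma_3$ relative to $\mc P$, and the complement of $0'''$ is c.e.\ in $\mc P''$. The set $0'''$ is also c.e.\ in $\mc P''$, because $0''\leqT\mc P''$.
\end{proof}

\section{Cohesive powers of \texorpdfstring{$\omega$}{omega} over co-c.e.\ cohesive sets}\label{sec-coce}

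To go beyond shuffles, we must treat the points of $I$ individually. We do so by having each non-standard sector locate $\cc$. The sectors can then agree on an enumeration of $I$, and therefore on an isomorphism from $I$ to $\Qb$.

\subsection*{Isolated cohesive sets}

Let $\hull(a,b)$ denote the set of numbers between $a$ and $b$ inclusive, whichever of the two is larger.

\begin{Definition}
A c.e.\ set $W$ \emph{isolates} a cohesive set $C$ if $C\cap W=\emptyset$ and, for every non-standard $[\psi]\in\M_C$, we have $\hull(n,\psi(n))\setminus\{n\}\subseteq W$ for almost every $n\in C$.
\end{Definition}

Fix a computable enumeration $(W_s)$ of such a set $W$; in this section and the next, $W_s$ refers to this enumeration. By transfer, $\cc\notin W^\M$, and
\begin{equation}\label{eq-isolate}
\text{for each non-standard $a$ there is an $s\in\M$ with }\hull(a,\cc)\setminus\{\cc\}\subseteq W_s.
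\end{equation}

\begin{Lemma}\label{lem-locate}
For each c.e.\ set $W$, there is a computable function $y(m,s)$ such that the following hold whenever $W$ isolates $C$.
\begin{enumerate}[(1)]
\item $C$ is unsettled.
\item An element $m\in\M$ is non-standard if and only if $\{z:m\leq z<\cc\}\subseteq W_s$ for some $s$.
\item If $m$ is non-standard, then $y(m,s)=\cc$ eventually.
\end{enumerate}
\end{Lemma}

\begin{proof}
Infinitely many standard numbers lie outside $W^\M$. Together with~\eqref{eq-isolate}, this gives (2).

Let $y^+(m,s)$ be the least number $\geq m$ outside $W_s$. Let $y^-(m,s)$ be the greatest number $\leq m$ outside $W_s$, or $0$ if there is none. For non-standard $m$, both numbers are non-standard. By~\eqref{eq-isolate}, each of them either equals $\cc$ or enters $W$ at a later stage. Applying this to $y^-(m,s)$ for non-standard $m<\cc$ shows that $W_s\rst b\neq W^\M\rst b$ for every $s$ and every non-standard $b$. So (1) follows from Lemma~\ref{lem-cut}(2).

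Set $y(m,0)=m$ and
\[
y(m,s+1)=\begin{cases}
y^+(m,s+1)&\text{if }y^-(m,s+1)\neq y^-(m,s),\\
y^-(m,s+1)&\text{if the first case fails and }y^+(m,s+1)\neq y^+(m,s),\\
y(m,s)&\text{otherwise.}
\end{cases}
\]
If $m=\cc$, then neither $y^-$ nor $y^+$ changes, and $y$ is constantly $\cc$. If $m<\cc$ is non-standard, then $y^+$ is eventually $\cc$ by~\eqref{eq-isolate}, while $y^-$ changes cofinally. After a sufficiently late change of $y^-$, the value of $y$ remains $\cc$. If $m>\cc$, exchange the roles of $y^-$ and $y^+$.
\end{proof}

\begin{Lemma}\label{lem-address}
For each c.e.\ set $W$, there is an algorithm that computes a rational $q(x,s)$ from a center $x$ of $H_s$ and the construction through stage $s$, with the following property. For every rule and every cohesive set isolated by $W$, there is an isomorphism $f\colon I\to\Qb$ such that, for each $x\in I$, we have $q(x,s)=f(x)$ eventually.
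\end{Lemma}

Here $\Qb$ is the set of standard rationals. The rule is allowed to use $q(x,s)$ when choosing $G_{s+1}(x)$.

\begin{proof}
Fix a computable enumeration of $\Qb$. Given a list of distinct points of a linear order, its \emph{greedy labeling} assigns to each point in turn the first rational that keeps the labeling strictly order-preserving.

If the list enumerates an order of type $\eta$, then its greedy labeling is onto $\Qb$, by Cantor's argument. Indeed, suppose that $r$ is the first omitted rational, and take an initial part of the list whose labels include all earlier rationals. Then $r$ determines a gap in this finite set of points. The first later point in that gap receives the label $r$, a contradiction.

To define $q(x,s)$, put $y=y(\mu(x),s)$. Call an index $e<s$ \emph{active} if
\begin{itemize}
\item $\varphi_{e,s}(y)$ converges to a center $z$ of $H_s$,
\item $\{v:\mu(z)\leq v<y\}\subseteq W_s$, and
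\item there is no $e'<e$ with $\varphi_{e',s}(y)\da=z$.
\end{itemize}
List the values of the active indices in increasing order of index. Let $q(x,s)$ be the greedy label of $x$ in this list, or $0$ if $x$ does not appear.

Suppose that $W$ isolates $C$. Let $E$ be the set of standard $e$ such that $\varphi_e(\cc)\da\in I$ and no smaller index gives the same value. By Lemma~\ref{lem-transfer}(3), listing these values in order of index gives an enumeration $x_0,x_1,\dots$ of $I$. Let $f$ be its greedy labeling. This is an isomorphism because $I$ has type $\eta$.

Fix $x=x_n$. Eventually $y=\cc$. By Lemma~\ref{lem-locate}(2), each standard index is eventually active if it is in $E$, and eventually inactive otherwise. So the list used to compute $q(x,s)$ eventually begins with $x_0,\dots,x_n$. The label of $x_n$ depends only on the relative order of these finitely many points. Hence $q(x,s)=f(x)$ eventually.
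\end{proof}

The next lemma is a sparseness property of the kind familiar from the study of maximal sets; compare~\cite{Lerman}. We include a proof.

\begin{Lemma}\label{lem-maximal}
Every co-c.e.\ cohesive set $C$ is isolated by its complement $W$.
\end{Lemma}

\begin{proof}
For $n\in C$, let $n^+$ be the next element of $C$. We first show that
\begin{equation}\label{eq-sparse}
\text{for every total computable $g$, we have $g(n)<n^+$ for almost every $n\in C$.}
\end{equation}
We may assume that $g$ is strictly increasing and $g(n)>n$. The set $\{n:(n,g(n)]\subseteq W\}$ is c.e. If~\eqref{eq-sparse} fails, then cohesiveness gives $n^+\leq g(n)$ for almost every $n\in C$. Then $C$ meets almost every interval $[g^i(0),g^{i+1}(0))$. The union of the intervals with even $i$ is computable and splits $C$, a contradiction.

Now consider a non-standard element of $\M$. It has a total computable representative $f$: on all sufficiently large inputs $n$, wait until either a given representative converges or $n$ enters $W$. We have $\lim_{n\in C}f(n)=\infty$. In view of~\eqref{eq-sparse}, it remains to show that $f(n^+)>n$ for almost every $n\in C$.

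Define a computable $h\colon\Nb\to\{0,1\}$ by recursion. Given $h$ below $n$, let $\ell_k(n)$ be the greatest $\ell\leq n$ such that
\[
\{x:k\leq x<\ell\text{ and }h(x)\equiv k\pmod 2\}\subseteq W_n.
\]
Let $h(n)$ be the parity of the least $k\leq n$ with $\ell_k(n)>f(n)$, or $0$ if there is no such $k$.

Each $\ell_k$ is non-decreasing. It is unbounded exactly when no $x\geq k$ in $C$ has $h(x)\equiv k\pmod 2$. Since $h$ is almost constant on $C$, some $\ell_k$ is unbounded. Take the least such $k$. For almost every $n\in C$, we have $\ell_{k'}(n)\leq f(n)$ for all $k'<k$. For such an $n\geq k$, the inequality $\ell_k(n)>f(n)$ would give $h(n)\equiv k\pmod2$, which is impossible. Thus $\ell_k(n)\leq f(n)$ for almost every $n\in C$.

Apply~\eqref{eq-sparse} to $g(v)=\min\{n:\ell_k(n)>v\}$. For almost every $n\in C$, we obtain
\[
f(n^+)\geq\ell_k(n^+)\geq\ell_k(g(n))>n.\qedhere
\]
\end{proof}

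\subsection*{The classification}

We use Shafer's saturation theorem~\cite[Theorem~2.6]{Shafer}: a cohesive power of a computable structure over a $\Delta_2$ cohesive set realizes every finitely satisfiable computable set of $\Sigma_1$ formulas in finitely many variables and parameters.

\begin{Theorem}\label{thm-coce}
Let $C$ be a co-c.e.\ cohesive set. For a linear order $\mc P$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\mc P\iso\prod_C\mc L$ for some computable copy $\mc L$ of $\omega$.
\item $\mc P\iso\prod_D\mc L$ for some computable copy $\mc L$ of $\omega$ and some $\Delta_2$ cohesive set $D$.
\item $\mc P\iso\omega+\mc B$, where $\mc B$ has finite condensation $\eta$ and has a $0''$-computable presentation in which the relation of being in the same block is $0''$-computable.
\item $\mc P\iso\omega+\sum_{q\in\Qb}B_q$, where each $B_q$ is an interval of $\Zb$ containing $0$, possibly infinite, and $\{\la q,j\ra:j\in B_q\}$ is $\Sigma_3$.
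\end{enumerate}
\end{Theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is immediate.

For (2)$\Rightarrow$(3), work in $\M=\M_D$. For a c.e.\ set $V$, the statements ``$D\setminus V$ is finite'' and ``$D\cap V$ is finite'' are both $\Sigma_3$, uniformly in an index for $V$. Exactly one of them holds. So $0''$ decides the $\Sigma_1$ statements about $\cc$ in $\M$. Name each element of $\M$ by the least $e$ for which it equals $\varphi_e(\cc)$. This gives a $0''$-computable presentation of $\M$ in which each $\Sigma_1$ relation with parameter $\cc$ is $0''$-computable. By Proposition~\ref{prop-degree} and Lemma~\ref{lem-cut}(1) with $m=\cc$, being non-standard is such a relation. Thus the non-standard part $\mc B$ of $\mc L^\M$ is $0''$-computable.

Let $\nu(x,z,s)$ count the numbers below $s$ that lie strictly between $x$ and $z$ in $\mc L$. If $x$ and $z$ are in different blocks of $\mc L^\M$, then the conditions $\nu(x,z,s)\geq k$, for standard $k$, are finitely satisfiable in the variable $s$. Saturation, applied to $\Nb$ with $0$, successor, $<$, and $\nu$, gives an $s$ for which $\nu(x,z,s)$ is non-standard. The converse is clear. So being in different blocks is $\Sigma_1$ with parameter $\cc$, and is therefore $0''$-computable.

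Moreover, if $\nu(x,z,s)$ is non-standard, then the median of the points it counts is infinitely far from both $x$ and $z$. Hence the finite condensation of $\mc B$ is dense. It has no endpoints by Proposition~\ref{prop-form}.

For (3)$\Rightarrow$(4), the numerically least members of the blocks of $\mc B$ form a $0''$-computable order of type $\eta$. Choose a $0''$-computable isomorphism $q\mapsto x_q$ from $\Qb$ to this order. For $j\geq0$, put $j$ into $B_q$ if the block of $x_q$ has at least $j$ elements above $x_q$. Put $-j$ into $B_q$ if it has at least $j$ elements below $x_q$. These conditions are c.e.\ in $0''$, and $B_q$ is isomorphic to the block of $x_q$.

For (4)$\Rightarrow$(1), let $R=\{\la q,j\ra:j\in B_q\}$. By Lemma~\ref{lem-maximal}, the complement of $C$ isolates $C$. Take $q(x,s)$ and $f$ from Lemma~\ref{lem-address}. Let $G_{s+1}(x)$ be the largest interval $J$ of integers with $0\in J\subseteq[-s,s]$ such that
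\[
\Rt\bigl(\la q(x,s),j\ra,\mu(x),s\bigr)\quad\text{for every non-zero }j\in J.
\]
This is a rule because all its shapes are integer intervals containing $0$.

Fix $x\in I$. Eventually $q(x,s)=f(x)$. If $j\in B_{f(x)}$, then Lemma~\ref{lem-sigma3}(1), applied to the finitely many integers between $0$ and $j$, gives $j\in G(x)$. If $j\in G(x)$ is non-zero, then Lemma~\ref{lem-sigma3}(2) shows that $j$ is standard and belongs to $B_{f(x)}$. Thus $G(x)=B_{f(x)}$, and Corollary~\ref{cor-structure} gives $\prod_C\mc L\iso\omega+\sum_{q\in\Qb}B_q$.
\end{proof}

\begin{Corollary}\label{cor-exact}
Let $C$ be a $\Delta_2$ cohesive set, and let $X\subseteq\Nb\setminus\{0\}$.
\begin{enumerate}[(1)]
\item Some computable copy of $\omega$ has cohesive power $\omega+\shuf(X\cup\{\omega+\zeta\eta+\omega^*\})$ over $C$ if and only if $X$ is $\Sigma_4$.
\item For non-empty $X$, some computable copy of $\omega$ has cohesive power $\omega+\shuf(X)$ over $C$ if and only if $X$ is $0''$-limitwise monotonic.
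\end{enumerate}
\end{Corollary}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop-degree} and Theorem~\ref{thm-shuffle}. For necessity, write the power as in Theorem~\ref{thm-coce}(4). Its blocks are the initial $\omega$ and the sets $B_q$, and the relation $j<|B_q|$ is $\Sigma_3$. In both cases $X=\{k:\exists q\,(|B_q|=k)\}$, which is $\Sigma_4$. In case (2), every $B_q$ is finite, and $X$ is the range of $q\mapsto|B_q|$.
\end{proof}

\begin{Example}\label{ex-delta2}
By Theorem~\ref{thm-coce}, the type $\omega+\eta+\bm2+\eta$ occurs over every co-c.e.\ cohesive set. We show that it fails to occur over some $\Delta_2$ cohesive set $D$.

Use $0''$ to find indices for infinite c.e.\ sets $\Nb=R_0\supseteq R_1\supseteq\cdots$ such that $R_{e+1}$ is either contained in or disjoint from $\dom\varphi_e$. Take $R_e\cap\dom\varphi_e$ if it is infinite, and otherwise remove this finite set from $R_e$. By the limit lemma, there are $0'$-computable indices for c.e.\ sets $R_{e,k}$ with $R_{0,k}=\Nb$ and $R_{e,k}=R_e$ for all large $k$. Using $0'$, choose $n_k>n_{k-1}$ in $\bigcap_{i\leq e}R_{i,k}$ for the greatest possible $e\leq k$. Then $D=\{n_k:k\in\Nb\}$ is $\Delta_2$ and almost contained in every $R_e$, so it is cohesive.

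Suppose that $[\varphi]$ and $[\psi]$ are adjacent non-standard points of $\prod_D\mc L$. The set of $n$ for which $\varphi(n)$ and $\psi(n)$ converge but are not adjacent in $\mc L$ is c.e.\ and meets $D$ finitely. It is therefore disjoint from some $R_e$. The pairs $(\varphi(n),\psi(n))$ with $n\in R_e$ then form an infinite c.e.\ set of adjacent pairs. An injective computable enumeration of this set, evaluated at non-standard arguments, gives infinitely many adjacent non-standard pairs. The type $\omega+\eta+\bm2+\eta$ has only one.
\end{Example}

\section{A computable copy of \texorpdfstring{$\omega$}{omega} with every possible cohesive power}\label{sec-universal}

We now prove the converse of Proposition~\ref{prop-form}. We attach a growing binary string to every number. The cohesive set will be chosen so that the string attached to $\cc$ spells out a prescribed infinite sequence, while having standard length at every stage of $\M$. The last condition prevents any non-standard information from entering the shapes.

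\begin{Lemma}\label{lem-strings}
There are a c.e.\ set $W$ and a computable family of binary strings $\gamma_{n,s}$ with $\gamma_{n,s}\subseteq\gamma_{n,s+1}$, such that each $\gamma_n=\bigcup_s\gamma_{n,s}$ is finite and the sets $D_\tau=\{n\notin W:\gamma_n=\tau\}$ have the following properties.
\begin{enumerate}[(1)]
\item $D_\emptyset$ is infinite.
\item If $\rho\subseteq\tau$ and a partial computable $\varphi$ is unbounded on $D_\rho\cap\dom\varphi$, then infinitely many $n\in D_\tau\cap\dom\varphi$ satisfy $\hull(n,\varphi(n))\setminus\{n\}\subseteq W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(e_i,\tau_i)_{i\in\Nb}$ computably list all pairs of an index and a string, each infinitely often. Let $d_{0,s}<d_{1,s}<\cdots$ list the complement of $W_s$, and put $d_{-1,s}=-1$. Initially all strings are empty and every requirement $i$ is \emph{waiting}.

At stage $s+1$, look for the least waiting $i<s$ for which some $n\notin W_s$ satisfies
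\[
n>d_{i-1,s},\qquad\gamma_{n,s}\subseteq\tau_i,\qquad\varphi_{e_i,s}(n)\da>d_{i-1,s}.
\]
If there is one, then $i$ \emph{acts} with the least such $n$. It enumerates $(d_{i-1,s},s]\setminus\{n\}$ into $W$ and sets $\gamma_{n,s+1}=\tau_i$. Requirement $i$ stops waiting, and every larger requirement becomes waiting. Nothing else changes.

Note that $n<s$ and $\varphi_{e_i}(n)<s$. After the action, $d_{i,s+1}=n$. The numbers $d_{j,s}$ for $j<i$ and their strings are unaffected. For $j>i$, the number $d_{j,s+1}$ exceeds $s$ and carries the empty string. By induction, each requirement acts finitely often, so $d_i=\lim_sd_{i,s}$ exists and its string stabilizes. Strings of members of $W$ also stop changing.

Suppose that $\tau_i=\emptyset$. After the last action of a smaller requirement, or at the start if there is none, $d_{i,s}$ carries the empty string. A later action of $i$ preserves this. Thus $d_i\in D_\emptyset$, which proves (1).

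For (2), consider any $i$ with $\varphi_{e_i}=\varphi$ and $\tau_i=\tau$. Once the smaller requirements have finished acting, $i$ is waiting. Some $n\in D_\rho\cap\dom\varphi$ has both $n>d_{i-1}$ and $\varphi(n)>d_{i-1}$. So $i$ acts one last time, say at stage $s+1$. Then $d_i\in D_\tau$, both $d_i$ and $\varphi(d_i)$ lie in $(d_{i-1},s]$, and $d_i$ is the only number of this interval outside $W$. There are infinitely many such $i$.
\end{proof}

\begin{Lemma}\label{lem-generic}
Let $W$ and $\gamma_{n,s}$ be as in Lemma~\ref{lem-strings}. For every infinite binary sequence $Z$, there is a cohesive set $C$ isolated by $W$ such that the strings $\gamma_{\cc,s}$, for $s\in\M_C$, are standard finite initial segments of $Z$ whose union is $Z$.
\end{Lemma}

\begin{proof}
Write $E_\ell=D_{Z\rst\ell}$, where $Z\rst\ell$ is the initial segment of length $\ell$. Call a c.e.\ set $V$ \emph{large} if $V\cap E_\ell$ is infinite for some $\ell$. This then holds for all greater $\ell$, by Lemma~\ref{lem-strings}(2) applied to the identity function restricted to $V$. The set $\Nb$ is large by Lemma~\ref{lem-strings}(1).

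We choose large c.e.\ sets $\Nb=V^0\supseteq V^1\supseteq\cdots$, non-effectively. Given $V^k$, let $U=V^k\cap\dom\varphi_k$. If $U$ is not large, \emph{reject} $k$ and put $V^{k+1}=V^k$. Otherwise fix $\ell_k$ with $U\cap E_{\ell_k}$ infinite, and let
\[
U'=\{n\in U:|\gamma_{n,\varphi_k(n)}|\leq\ell_k\}.
\]
This set is c.e.\ and contains $U\cap E_{\ell_k}$. There are two cases.
\begin{itemize}
\item If $\varphi_k$ is bounded on $U\cap E_{\ell_k}$, choose a value $v$ that it takes infinitely often there. Put $V^{k+1}=\{n\in U':\varphi_k(n)=v\}$.
\item Otherwise put $V^{k+1}=\{n\in U':\hull(n,\varphi_k(n))\setminus\{n\}\subseteq W\}$. This set is c.e. It is large by Lemma~\ref{lem-strings}(2), applied to the restriction of $\varphi_k$ to $U'$.
\end{itemize}

Choose $n_0<n_1<\cdots$ so that $n_k\in V^{k+1}\cap E_\ell$ for some $\ell\geq k$, and $n_k\notin\dom\varphi_j$ for every rejected $j\leq k$. This is possible because $V^{k+1}\cap E_\ell$ is infinite for large $\ell$, while its intersection with each such $\dom\varphi_j$ is finite. Let $C=\{n_k:k\in\Nb\}$.

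If $k$ is rejected, then $C\cap\dom\varphi_k$ is finite. Otherwise almost all of $C$ lies in $V^{k+1}\subseteq\dom\varphi_k$. So $C$ is cohesive, and it is disjoint from $W$. If $[\varphi_k]$ is non-standard, then $k$ is not rejected and falls under the second case. Hence $W$ isolates $C$.

Let $s=[\varphi_k]$ be any element of $\M_C$. For almost every $n\in C$, the string $\gamma_{n,\varphi_k(n)}$ is an initial segment of $Z\rst\ell_k$. By transfer, so is $\gamma_{\cc,s}$. Finally, for each standard $\ell$, almost every $n\in C$ satisfies the $\Sigma_1$ formula $\exists s\,(Z\rst\ell\subseteq\gamma_{n,s})$. So $\cc$ satisfies it in $\M_C$.
\end{proof}

\begin{Theorem}\label{thm-universal}
There is a computable copy $\mc U$ of $\omega$ such that the following are equivalent for every linear order $\mc P$.
\begin{enumerate}[(1)]
\item $\mc P$ is isomorphic to a cohesive power of $\mc U$.
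\item $\mc P$ is isomorphic to a cohesive power of some computable copy of $\omega$.
\item $\mc P\iso\omega+\sum_{q\in\Qb}B_q$ for some non-empty countable linear orders $B_q$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $W$ and $\gamma_{n,s}$ from Lemma~\ref{lem-strings}, and take the functions $y(m,s)$ and $q(x,s)$ for this $W$ from Lemmas~\ref{lem-locate} and~\ref{lem-address}. For a center $x$ of $H_s$, write $y=y(\mu(x),s)$ and $q=q(x,s)$. If $x$ was already a center of $H_{s-1}$, and both $y$ and $q$ had the same values at stage $s-1$, let
\[
G_{s+1}(x)=\{0\}\cup\{j\in\Qb:\la q,j\ra<|\gamma_{y,s}|\text{ and }\gamma_{y,s}(\la q,j\ra)=1\}.
\]
Otherwise let $G_{s+1}(x)=\{0\}$. In the first case $G_s(x)\subseteq G_{s+1}(x)$, and in the second their intersection is $\{0\}$. So this is a rule. Let $\mc U$ be the copy of $\omega$ that it gives.

The implication (1)$\Rightarrow$(2) is immediate, and (2)$\Rightarrow$(3) is Proposition~\ref{prop-form}. Assume (3). Every countable linear order embeds in $\Qb$, so after translating we may suppose that $0\in B_q\subseteq\Qb$ for all $q$. Let $Z$ be the characteristic sequence of $\{\la q,j\ra:j\in B_q\}$, and take $C$ from Lemma~\ref{lem-generic}. This set is isolated by $W$, and is therefore unsettled.

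Let $f\colon I\to\Qb$ be the isomorphism of Lemma~\ref{lem-address}. For each $x\in I$, the first case of the rule eventually always applies, with $y=\cc$ and $q=f(x)$. The strings $\gamma_{\cc,s}$ are standard and increase to $Z$. Hence $G(x)=B_{f(x)}$. By Corollary~\ref{cor-structure},
\[
\prod\nolimits_C\mc U\;\iso\;\omega+\sum_{x\in I}B_{f(x)}\;\iso\;\mc P.\qedhere
\]
\end{proof}

\begin{Example}
Every non-empty countable linear order is isomorphic to a convex subset of a cohesive power of $\mc U$. Taking each $B_q$ to be $\omega+\omega^*$ gives a cohesive power whose finite condensation is $\bm1+\bm2\eta$. By~\cite[Theorem~4.4]{DHMSSV}, the finite condensation is $\bm1+\eta$ whenever the copy of $\omega$ is $1$-decidable or the cohesive set is co-c.e. The example shows that this conclusion fails for general copies and cohesive sets.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AJK} C.~J. Ash, C.~G. Jockusch, Jr., and J.~F. Knight, \emph{Jumps of orderings}, Trans. Amer. Math. Soc. \textbf{319} (1990), 573--599.

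\bibitem{Dimitrov} R.~Dimitrov, \emph{Cohesive powers of computable structures}, Annuaire Univ. Sofia Fac. Math. Inform. \textbf{99} (2009), 193--201.

\bibitem{DHMSSV} R.~Dimitrov, V.~Harizanov, A.~Morozov, P.~Shafer, A.~A. Soskova, and S.~V. Vatev, \emph{On cohesive powers of linear orders}, J. Symb. Log. \textbf{88} (2023), 947--1004. arXiv:2009.00340.

\bibitem{FST} S.~Feferman, D.~S. Scott, and S.~Tennenbaum, \emph{Models of arithmetic through function rings}, Notices Amer. Math. Soc. \textbf{6} (1959), 173.

\bibitem{GS} D.~Gonzalez and P.~Shafer, \emph{Tennenbaum-like theorems for cohesive powers}, arXiv:2608.04654.

\bibitem{Hamkins} J.~D. Hamkins, \emph{The modal logic of arithmetic potentialism and the universal algorithm}, arXiv:1801.04599.

\bibitem{HW} J.~Hirschfeld and W.~H. Wheeler, \emph{Forcing, arithmetic, division rings}, Lecture Notes in Mathematics, vol.~454, Springer, 1975.

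\bibitem{Kach} A.~M. Kach, \emph{Computable shuffle sums of ordinals}, Arch. Math. Logic \textbf{47} (2008), 211--219.

\bibitem{Lerman} M.~Lerman, \emph{Recursive functions modulo co-$r$-maximal sets}, Trans. Amer. Math. Soc. \textbf{148} (1970), 429--444.

\bibitem{MF} L.~Mooney-Foley, \emph{On Fra\"iss\'e limits and models of pseudofinite theories arising as cohesive products of finite structures}, arXiv:2612.27939.

\bibitem{Shafer} P.~Shafer, \emph{Effective powers of $\omega$ over $\Delta_2$ cohesive sets and infinite $\Pi_1$ sets without $\Delta_2$ cohesive subsets}, arXiv:2202.04998.

\bibitem{Shavrukov} V.~Yu. Shavrukov, \emph{R.e.\ prime powers and total rigidity}, Adv. Math. \textbf{360} (2020), 106884.

\bibitem{Skolem} Th.~Skolem, \emph{\"Uber die Nicht-charakterisierbarkeit der Zahlenreihe mittels endlich oder abz\"ahlbar unendlich vieler Aussagen mit ausschliesslich Zahlenvariablen}, Fund. Math. \textbf{23} (1934), 150--161.

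\bibitem{Woodin} W.~H. Woodin, \emph{A potential subtlety concerning the distinction between determinism and nondeterminism}, Infinity: New Research Frontiers, Cambridge University Press, 2011, 119--129.

\bibitem{ZF} M.~V. Zubkov and A.~N. Frolov, \emph{Computable linear orders and limitwise monotonic functions}, J. Math. Sci. (N.Y.) \textbf{256} (2021), 61--95.

\end{thebibliography}

\end{document}
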